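\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Dual spheres and a small symplectic 4-manifold]{Dual spheres and a short construction of a symplectic 4-manifold with small Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baldridge and Kirk that there is a minimal symplectic 4-manifold with $e=8$, $\sigma=-4$ and $\pi_1=\ZZ^2$ containing two essential Lagrangian tori, each of which has a nullhomotopic meridian and carries one generator of $\pi_1$. We start from the quotient of a product of two genus 2 surfaces by an involution. There each torus we use has a dual sphere made of two squares, so all the surgery calculations take place in the group $\ZZ^4$. Minimality follows from the identity $c_1=-[\omega]$.
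\end{abstract}

\maketitle

\section{Introduction}

By applying Luttinger surgery (\cite{Lut,ADK}) to a smoothing of the quotient of a product of two genus 2 surfaces by an involution, we give in this article a short proof of the following theorem of Baldridge and Kirk \cite{BK} (see Theorem \ref{main}).

\medskip
\noindent{\bf Theorem.} {\em There is a closed minimal symplectic 4-manifold $R$ with two disjoint, homologically essential Lagrangian tori $T_1,T_2$ such that
\begin{itemize}
\item $e(R)=8$ and $\sigma(R)=-4$,
\item both meridians are nullhomotopic in $R-(T_1\cup T_2)$,
\item inclusion induces an isomorphism $\pi_1(R-(T_1\cup T_2))\cong\pi_1(R)=\ZZ^2$,
\item in suitable bases, $\pi_1(T_1)\to\pi_1(R)$ is $(m,n)\mapsto(m,0)$ and $\pi_1(T_2)\to\pi_1(R)$ is $(m,n)\mapsto(0,n)$.
\end{itemize}}
\medskip

The proof in \cite{BK} has three parts. It finds a presentation for the fundamental group of the complement of two tori in a surface bundle, together with words for their meridians. It forms a genus 2 symplectic sum with $(T^2\times S^2)\#4\bCP^2$, after which the presentation collapses. Finally it constructs the manifold a second time, from different pieces, so that minimality follows from two applications of Usher's theorem \cite{Usher}. The later constructions of manifolds of this kind in \cite{BK2,ABBKP} also rest on calculations with based loops in torus complements and on Usher's theorem. We replace these steps by the following observations.
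\begin{enumerate}
\item Before any surgery is done, each of our tori meets a singular sphere in one point, and this sphere misses the other tori (Lemma \ref{spheres}). The complement of the tori therefore has fundamental group $\ZZ^4$. No presentation is needed, and base paths and framings have no effect on the calculation. This is the main new point.
\item The manifold we start from is obtained from the quotient by one explicit local replacement (Lemma \ref{node}). No symplectic sum is needed.
\item This manifold satisfies $c_1=-[\omega]$, and our surgeries preserve that identity (Theorem \ref{minimal}). The adjunction formula then excludes symplectic $-1$ spheres, with no use of pseudoholomorphic curves.
\end{enumerate}
Beyond textbook material, the proof uses only the fact that Luttinger surgery is a symplectic operation. The sources of the other ideas are discussed at the ends of Sections \ref{surgery} and \ref{mini}.

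\section{Some topology of a quotient}\label{topology}

Let $H$ be the torus $\RR^2/\ZZ^2$ with a small open disc removed from the middle of the square $(0,\frac13)^2$, and fix $p\in\partial H$. For $i=1,2$ let $A_i$ and $B_i$ be the horizontal and vertical circles through $(\frac i3,\frac i3)$. Let $a$ and $b$ be the horizontal and vertical circles through the origin, made into loops at $p$ by an arc in $[0,\frac13)^2$, as in Figure \ref{fig}. These loops generate $\pi_1(H,p)$, and
\begin{equation}\label{cross}
\begin{array}{l}
\text{$a$ misses each $A_i$ and crosses each $B_i$ once,}\\
\text{$b$ misses each $B_i$ and crosses each $A_i$ once.}
\end{array}
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\draw (0,0) rectangle (3,3);
\draw[very thick] (0,3)--(0,0)--(3,0);
\draw[very thick] (0,0)--(0.44,0.44);
\draw[dashed] (0,1)--(3,1) node[right]{$A_1$};
\draw[dashed] (0,2)--(3,2) node[right]{$A_2$};
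\draw[dashed] (1,0)--(1,3) node[above]{$B_1$};
\draw[dashed] (2,0)--(2,3) node[above]{$B_2$};
\draw[fill=gray!40] (0.6,0.6) circle (0.226);
\fill (0.44,0.44) circle (0.045);
\node at (0.2,0.52) {$p$};
\node[below] at (1.5,0) {$a$};
\node[left] at (0,1.5) {$b$};
\end{tikzpicture}
\caption{The surface $H$. The shaded disc is removed.}\label{fig}
\end{center}
\end{figure}

Write the closed genus 2 surface as $\Sigma=H\cup H'$, and let $\tau:\Sigma\to\Sigma$ be the half turn which interchanges $H$ and $H'$. It preserves orientation and has two fixed points, both on $\partial H$; we take $p$ to be one of them. A prime on a curve denotes its image under $\tau$. The quotient $E=\Sigma/\tau$ is obtained from $H$ by folding $\partial H$ onto an arc. It is a torus, and $a,b$ form a basis of $\pi_1(E)$.

Let
$$Q=(\Sigma\times\Sigma)/(\tau\times\tau),$$
based at the image of $(p,p)$. It has four singular points, near each of which it is a cone on $\RP^3$. Their complement $Q_0$ is a smooth 4-manifold. Denote by $x,y,s,t$ the images in $Q$ of the loops $a\times\{p\}$, $b\times\{p\}$, $\{p\}\times a$, $\{p\}\times b$.

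\begin{lem}\label{group}
The projection $Q\to E\times E$ induces an isomorphism of fundamental groups. Thus $\pi_1(Q)$ is free abelian with basis $x,y,s,t$.
\end{lem}

\begin{proof}
Since $\RP^3$ is connected, a based loop in $Q$ can be homotoped to lie in $Q_0$ except at its endpoints. It then lifts to a path in $\Sigma\times\Sigma$, which is closed because the base point has only one preimage. Hence $\pi_1(\Sigma)\times\pi_1(\Sigma)\to\pi_1(Q)$ is onto. The maps of $\Sigma\times\{p\}$ and $\{p\}\times\Sigma$ to $Q$ both factor through $E$. So we obtain homomorphisms
$$\pi_1(E)\times\pi_1(E)\to\pi_1(Q)\to\pi_1(E\times E)$$
of which the first is onto and whose composite is the identity. Both are therefore isomorphisms.
\end{proof}

The open set $\operatorname{int}(H)\times\Sigma$ is disjoint from its image under $\tau\times\tau$, so we may regard it as a subset of $Q_0$. It contains the four tori
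$$T_1=A_1\times A_1,\qquad T_2=B_1\times B_1',\qquad T_3=A_2\times B_2,\qquad T_4=B_2\times A_2'.$$
They are pairwise disjoint: the second coordinate separates $T_1\cup T_3$ from $T_2\cup T_4$, and the first separates $T_1$ from $T_3$ and $T_2$ from $T_4$.

\begin{lem}\label{spheres}
For each $i$ there is a map $S^2\to Q$ which meets $T_i$ transversally in one point and misses the other three tori.
\end{lem}

\begin{proof}
For $u,v\in\{a,b\}$, consider the two squares
$$u\times v,\ \ u\times v':[0,1]^2\to\Sigma\times\Sigma\to Q.$$
On the horizontal sides both are given by $(u(r),p)$. On the vertical sides they are given by $(p,v(r))$ and $(p,\tau v(r))$, and these are the same point of $Q$ because $\tau(p)=p$. So the squares agree on their boundaries, and together they define a map $S^2\to Q$.

Both squares have first coordinate in $H$, so they miss the images of the $T_i$ under $\tau\times\tau$. Their intersections with the tori in $Q$ can thus be counted in $H\times\Sigma$, one factor at a time. By (\ref{cross}) the complete list is the following, each intersection being a single transverse point.
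$$
\begin{array}{ll}
b\times b\ \text{ meets only } T_1,\qquad & b\times b'\ \text{ misses all four tori;}\\
a\times a'\ \text{ meets only } T_2,\qquad & a\times a\ \text{ misses all four tori;}\\
b\times a\ \text{ meets only } T_3,\qquad & b\times a'\ \text{ misses all four tori;}\\
a\times b'\ \text{ meets only } T_4,\qquad & a\times b\ \text{ misses all four tori.}
\end{array}
$$
The four rows are the required spheres.
\end{proof}

\section{The symplectic manifold $X$}\label{symplectic}

Give $\Sigma$ a $\tau$-invariant area form of total area $2$, chosen to be standard near each fixed point in coordinates in which $\tau=-1$. The product symplectic form on $\Sigma\times\Sigma$ descends to a form $\omega$ on $Q_0$. The $T_i$ are products of curves, hence Lagrangian. To remove the singular points we use the following well-known fact.

\begin{lem}\label{node}
The quotient $(\RR^4-0)/\pm1$ of standard symplectic $\RR^4-0$ is symplectomorphic to the complement of the zero section in $T^*S^2$, with the end at $0$ corresponding to the zero section.
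\end{lem}

\begin{proof}
View $T^*S^2$ as the set of pairs $(v,w)$ of orthogonal imaginary quaternions with $|v|=1$, with symplectic form $d\langle w,dv\rangle$. The group $S^3/\pm1=SO(3)$ acts simply transitively on orthonormal pairs, so $q\mapsto(qiq^{-1},qj\bar q)$ is a diffeomorphism from $(\HH-0)/\pm1$ to $\{w\ne0\}$, with $|w|=|q|^2$. It pulls $\langle w,dv\rangle$ back to
$$\langle j,\ (\bar q\,dq)i-i(\bar q\,dq)\rangle=2\langle k,\bar q\,dq\rangle=2\langle qk,dq\rangle .$$
The differential of this is the constant nondegenerate form $(\xi,\eta)\mapsto4\langle\xi k,\eta\rangle$, which is standard after a linear change of coordinates.
\end{proof}

Replacing each singular point of $Q$ by a copy of the zero section gives a closed symplectic 4-manifold $(X,\omega)$. It is the union of $Q_0$ and four Lagrangian spheres.

\begin{prop}\label{model}
The manifold $X$ and the Lagrangian tori $T_1,\dots,T_4$ have the following properties.
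\begin{enumerate}
\item $c_1(X)=-[\omega]$ in $H^2(X;\RR)$, $e(X)=8$, and $\sigma(X)=-4$.
\item $\pi_1(X)$ is free abelian with basis $x,y,s,t$. The two circle factors of $T_1$, $T_2$, $T_3$, $T_4$ represent $(x,s)$, $(y,t)$, $(x,t)$, $(y,s)$ respectively.
\item If $U$ is a union of some of the $T_i$, then their meridians are nullhomotopic in $X-U$, and $\pi_1(X-U)\to\pi_1(X)$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Sigma$ has Euler characteristic $-2$ and area $2$, the class $c_1+[\omega]$ vanishes on $\Sigma\times\Sigma$. Finite coverings induce injections on real cohomology, so this class vanishes on $Q_0$. It also vanishes on a tubular neighborhood of each Lagrangian sphere, since $\omega|_{S^2}=0$ and $TX|_{S^2}$ is the complexification of a real bundle. As $H^1(\RP^3;\RR)=0$, the Mayer-Vietoris sequence shows that it vanishes on $X$. Hence
$$c_1^2(X)=\int_X\omega^2=\frac12\int_{\Sigma\times\Sigma}\omega^2=4.$$
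Also $e(X)=\frac12(e(\Sigma\times\Sigma)-4)+4e(S^2)=8$, and then $c_1^2=2e+3\sigma$ gives $\sigma(X)=-4$.

In passing from $Q$ to $X$, cones on $\RP^3$ are replaced by disc bundles over $S^2$. Both are simply connected, so by the Seifert-Van Kampen theorem the collapsing maps $X\to Q$ and $X-U\to Q-U$ induce isomorphisms on $\pi_1$. Now (2) follows from Lemma \ref{group}, since in $E$ the curves $A_i,A_i'$ are parallel to $a$ and the curves $B_i,B_i'$ are parallel to $b$.

Deleting a small disc from the $i$th sphere of Lemma \ref{spheres} gives a nullhomotopy of the meridian of $T_i$ in $Q-U$, so this meridian is also trivial in $\pi_1(X-U)$. This proves (3), because $\pi_1(X)$ is the quotient of $\pi_1(X-U)$ by the normal subgroup generated by the meridians.
\end{proof}

\section{Modifying $X$ by Luttinger surgery}\label{surgery}

We use the following result (\cite{Lut}, \cite[Section 2.1]{ADK}). Let $T$ be a Lagrangian torus in a symplectic 4-manifold $M$, with meridian $\mu$. Let $\gamma$ be an essential simple closed curve on $T$, pushed to the boundary of a small tubular neighborhood by the Lagrangian framing, and let $k\in\ZZ$. Remove the neighborhood and glue in $T^2\times D^2$ so that $\partial D^2$ goes to $\mu\gamma^k$. Then the resulting manifold has a symplectic form which equals the old one outside the neighborhood. This operation is {\em $1/k$ Luttinger surgery on $T$ along $\gamma$}. By additivity it changes neither $e$ nor $\sigma$, and the new fundamental group is $\pi_1(M-T)$ modulo the relation $\mu\gamma^k=1$.

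Define $R$ to be the result of $1/1$ Luttinger surgery on $T_3\subset X$ along its first factor, which represents $x$, and on $T_4\subset X$ along its first factor, which represents $y$. Then $e(R)=8$ and $\sigma(R)=-4$. The tori $T_1$ and $T_2$ are still Lagrangian in $R$, and so have trivial normal bundles.

By Proposition \ref{model}, the inclusions
$$X-(T_1\cup T_2\cup T_3\cup T_4)\ \subset\ X-(T_3\cup T_4)\ \subset\ X$$
induce isomorphisms of fundamental groups. The two surgery relations can therefore be read off in the abelian group $\pi_1(X)$, where they are $x=1$ and $y=1$. Imposing them on the groups of the first two spaces shows that inclusion induces an isomorphism
$$\pi_1(R-(T_1\cup T_2))\cong\pi_1(R)=\ZZ s\oplus\ZZ t.$$
In this group the factors of $T_1$ represent $1$ and $s$, and the factors of $T_2$ represent $1$ and $t$.

The meridians of $T_1$ and $T_2$ are nullhomotopic in the complement of all four tori in $X$, hence in $R-(T_1\cup T_2)$. Capping these nullhomotopies with normal discs gives two classes in $H_2(R)$ whose intersection numbers with $(T_1,T_2)$ are $(\pm1,0)$ and $(0,\pm1)$. Thus $[T_1]$ and $[T_2]$ are linearly independent in $H_2(R;\RR)$.

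It follows that $H^2(R;\RR)\to H^2(T_1\cup T_2;\RR)$ is onto, so every 2-form on $T_1\cup T_2$ extends to a closed 2-form on $R$. Take an area form or zero on each torus, and add a small multiple of the extension to the symplectic form. This makes either torus, or both, symplectic, as in \cite[Lemma 1.6]{Gompf}.

Except for minimality, which is Corollary \ref{Rminimal} below, we have proved the following theorem.

\begin{thm}\label{main}
The closed symplectic 4-manifold $R$ is minimal and has $e(R)=8$, $\sigma(R)=-4$ and $\pi_1(R)=\ZZ s\oplus\ZZ t$. The disjoint Lagrangian tori $T_1,T_2\subset R$ have trivial normal bundles and are linearly independent in $H_2(R;\RR)$. Their meridians are nullhomotopic in $R-(T_1\cup T_2)$, and $\pi_1(R-(T_1\cup T_2))\to\pi_1(R)$ is an isomorphism.

A basis of $\pi_1(T_1)$ is sent to $s,1$ and a basis of $\pi_1(T_2)$ is sent to $1,t$. An arbitrarily small perturbation of the symplectic form makes either torus, or both, symplectic.\qed
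\end{thm}

\noindent{\bf Remark.} We claim no novelty for the space $Q$. In algebraic geometry its resolution is a known surface with $p_g=q=2$ and $K^2=4$; see Zucconi \cite{Z} and Penegini \cite{P}. If the second factor $\Sigma$ is replaced by $S^2$ with a half turn, the resolution is the total space $(T^2\times S^2)\#4\bCP^2$ of Matsumoto's fibration \cite{M}, which is the summand used in \cite{BK}. So our manifold is closely related to the one built there, although we neither use nor prove that they are diffeomorphic.

Starting from a complex surface with the desired $e$ and $\sigma$ and reducing its fundamental group by Luttinger surgeries is the reverse engineering method of Fintushel, Park and Stern \cite{FPS}, whose model $Sym^2(\Sigma_3)$ also has free abelian fundamental group. It is pointed out in \cite{ABBKP} that base paths and framings cease to matter once the meridians are trivial and the group is abelian. There, as in \cite{BK}, this situation is reached at the end of a nonabelian calculation. Lemma \ref{spheres} provides it from the outset.

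\section{Minimality}\label{mini}

A symplectic 4-manifold is {\em minimal} if it contains no symplectically embedded sphere of square $-1$.

\begin{thm}\label{minimal}
Let $(M,\omega)$ be a closed symplectic 4-manifold with $c_1(M)=-[\omega]$ in $H^2(M;\RR)$. Let $(N,\omega_N)$ be obtained by $1/k_i$ Luttinger surgeries, $k_i\neq0$, on disjoint Lagrangian tori, along curves $\gamma_i$ which are linearly independent in $H_1(M;\RR)$. Then $c_1(N)=-[\omega_N]$, and $N$ is minimal.
\end{thm}

\begin{proof}
We use real coefficients. Let $Y$ be the complement of the surgery neighborhoods, a subset of both $M$ and $N$. By excision, the new meridian discs form a basis of $H_2(N,Y)$. Their boundaries $\mu_i+k_i\gamma_i$ are independent in $H_1(Y)$, since their images $k_i\gamma_i$ are independent in $H_1(M)$. By the exact sequence of the pair, $H_2(Y)\to H_2(N)$ is onto. The class $c_1(N)+[\omega_N]$ vanishes on $Y$, where $\omega_N=\omega$, and so it is zero.

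By the adjunction formula, a symplectic sphere $S\subset N$ of square $-1$ would satisfy $c_1(N)[S]=2+S\cdot S=1$. Its symplectic area would then be $-1$, which is impossible.
\end{proof}

By Proposition \ref{model}, this applies to $M=X$ and the curves $x,y$. The proof of Theorem \ref{main} is thus completed by the following corollary.

\begin{cor}\label{Rminimal}
The manifold $R$ is minimal.\qed
\end{cor}

\noindent{\bf Remark.} Taubes \cite{Taubes} proved that a closed symplectic 4-manifold with $b^+>1$ which contains a smoothly embedded $-1$ sphere contains a symplectic one. Since $b^+(R)=3$, the manifold $R$ is minimal in the smooth sense as well.

The idea of following the class $c_1+\lambda[\omega]$ through a Luttinger surgery is due to Auroux, Donaldson and Katzarkov \cite[Section 2.2]{ADK}. They compute its change as a multiple of the class of the new core torus, and the first half of the proof above is the easy case in which the core tori are rationally nullhomologous. Ho and Li \cite[Proposition 3.1]{HL} proved the deeper fact, not needed here, that every Luttinger surgery preserves minimality.

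\section{Some applications}

Let $X(k_1,k_2,k_3,k_4)$ be the result of $1/k_i$ Luttinger surgery on $T_1,T_2,T_3,T_4\subset X$ along the factors representing $s,t,x,y$ respectively, where $k_i=0$ means that $T_i$ is left alone. Thus $R=X(0,0,1,1)$. Proposition \ref{model} and Theorem \ref{minimal} give the following, exactly as for $R$.

\begin{cor}
The symplectic manifold $X(k_1,k_2,k_3,k_4)$ is minimal, with $c_1=-[\omega]$, $e=8$, $\sigma=-4$ and fundamental group $\ZZ/k_1\oplus\ZZ/k_2\oplus\ZZ/k_3\oplus\ZZ/k_4$. The tori $T_i$ with $k_i=0$ are Lagrangian and linearly independent in real homology, and deleting them does not change the fundamental group.\qed
\end{cor}

This one family contains examples of several known kinds. The pair $(X(1,0,1,1),T_2)$ has the properties of the building block with infinite cyclic fundamental group which is used in \cite{BK} to realize arbitrary finitely presented groups. In $X(1,0,1,0)$ the fundamental group is $\ZZ y\oplus\ZZ t$, the torus $T_4$ carries the summand $\ZZ y$, and $T_2$ carries the whole group. So $(X(1,0,1,0),T_4,T_2)$ is a minimal telescoping triple in the sense of \cite{ABBKP}.

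Finally, $X(1,1,1,1)$ is simply connected, with $b^+=1$ and $b^-=5$. Its intersection form is odd because its signature is not divisible by $8$, so by Freedman's theorem \cite{Freedman} it is homeomorphic to $\CP^2\#5\bCP^2$. It has $c_1\cdot[\omega]=-4$, whereas every symplectic form on $\CP^2\#5\bCP^2$ has $c_1\cdot[\omega]>0$ by a theorem of Li and Liu \cite{LL}. The two manifolds are therefore not diffeomorphic. The first exotic symplectic $\CP^2\#5\bCP^2$ was constructed by Akhmedov \cite{A}.

\begin{thebibliography}{99}

\bibitem{A} A. Akhmedov, {\em Small exotic 4-manifolds}, Algebr. Geom. Topol. {\bf 8} (2008), 1781--1794.

\bibitem{ABBKP} A. Akhmedov, S. Baldridge, R. \.{I}. Baykur, P. Kirk and B. D. Park, {\em Simply connected minimal symplectic 4-manifolds with signature less than $-1$}, J. Eur. Math. Soc. {\bf 12} (2010), 133--161. arXiv:0705.0778.

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, {\em Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. {\bf 326} (2003), 185--203.

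\bibitem{BK} S. Baldridge and P. Kirk, {\em Luttinger surgery and interesting symplectic 4-manifolds with small Euler characteristic}, arXiv preprint, January 2007.

\bibitem{BK2} S. Baldridge and P. Kirk, {\em Constructions of small symplectic 4-manifolds using Luttinger surgery}, J. Differential Geom. {\bf 82} (2009), 317--361. arXiv:math/0703065.

\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, {\em Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. {\bf 7} (2007), 2103--2116.

\bibitem{Freedman} M. H. Freedman, {\em The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{Gompf} R. E. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. {\bf 142} (1995), 527--595.

\bibitem{HL} C.-I. Ho and T.-J. Li, {\em Luttinger surgery and Kodaira dimension}, Asian J. Math. {\bf 16} (2012), 299--318. arXiv:1108.0479.

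\bibitem{LL} T.-J. Li and A. Liu, {\em Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. {\bf 2} (1995), 453--471.

\bibitem{Lut} K. M. Luttinger, {\em Lagrangian tori in $\RR^4$}, J. Differential Geom. {\bf 42} (1995), 220--228.

\bibitem{M} Y. Matsumoto, {\em Lefschetz fibrations of genus two---a topological approach}, in: Topology and Teichm\"uller spaces (Katinkulta, 1995), World Scientific, 1996, 123--148.

\bibitem{P} M. Penegini, {\em The classification of isotrivially fibred surfaces with $p_g=q=2$}, arXiv:0904.1352.

\bibitem{Taubes} C. H. Taubes, {\em $SW\Rightarrow Gr$: from the Seiberg-Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. {\bf 9} (1996), 845--918.

\bibitem{Usher} M. Usher, {\em Minimality and symplectic sums}, Int. Math. Res. Not. 2006, Art. ID 49857.

\bibitem{Z} F. Zucconi, {\em Surfaces with $p_g=q=2$ and an irrational pencil}, arXiv:math/0110204.

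\end{thebibliography}

\end{document}
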